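\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\rs}{\mathrm{rs}}

\title{A Short Proof of the Genericity of Non-Gabidulin\\
Maximum Rank Distance Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Neri, Horlemann-Trautmann, Randrianarisoa and Rosenthal proved that,
  for $1<k<n-1$ and large $m$, most $k$-dimensional linear codes in
  $\F_{q^m}^n$ have maximum rank distance without being generalized
  Gabidulin codes. They also gave an explicit inequality in $m$ that
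  guarantees the existence of such a code. We derive these results
  from the definitions, by a union bound over generator matrices. The
  proof needs no Schwartz--Zippel lemma, no criterion for Gabidulin
  codes and no formula for the volume of a ball. It shows that
  $m\geq k(n-k)+1$ suffices for $q\geq 3$, and $m\geq k(n-k)+2$ for
  $q=2$.
\end{abstract}

\section{Introduction}

A linear code of length $n$ and dimension $k$ over $\F_{q^m}$ has
minimum rank distance at most $n-k+1$, and it is called an MRD (maximum
rank distance) code if equality holds. The classical examples are due
to Delsarte \cite{de78} and Gabidulin \cite{ga85}. Together with their
variants from \cite{ks05} they form the class of generalized Gabidulin
codes.

For $k=1$ and $k=n-1$ there are no other linear MRD codes
\cite[Theorem 5.1]{ho17}. In the remaining dimensions further examples
come from Sheekey's twisted codes \cite{sh16}, whose norm condition
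allows a non-trivial twist only for $q>2$. A result for all $q$ was
obtained by Neri, Horlemann-Trautmann, Randrianarisoa and Rosenthal.
For $1<k<n-1$ put
$$ a:=\sum_{r=0}^k r\binom{k}{k-r}_q\binom{n-k}{r}_q q^{r^2},
   \qquad c:=(k-1)(n-k-1). $$
Their main theorem \cite[Theorem 4.12]{ne18} says that $\F_{q^m}^n$
contains a $k$-dimensional linear MRD code that is not a generalized
Gabidulin code for every $m\geq M(q,k,n)$, where $M(q,k,n)$ is the
least positive integer $m$ with
\begin{equation}\label{eq:threshold}
  1-aq^{-m}>(m-1)q^{-c(m-1)} .
\end{equation}

Their proof compares two probabilities. The probability of being MRD is
estimated with the Schwartz--Zippel lemma, after a computation of the
degrees of a family of determinants. The probability of being a
generalized Gabidulin code is estimated with the criterion of
\cite[Theorem 4.8]{ho17}, the additive form of Hilbert's Theorem 90 and
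a count of rank one matrices with entries of trace zero. Determinant
degrees and the same criterion are also behind the recent examples of
Li and Yuan \cite{li26}.

Each of the two halves has been studied by other means. Byrne and
Ravagnani \cite{by20}, and then Gruica, Horlemann, Ravagnani and
Willenborg \cite{gr24}, showed that MRD codes are dense by counting the
subspaces that meet a rank-metric ball and estimating the volume of
that ball. This is the first moment argument familiar from the
Gilbert--Varshamov bound; a version for random generator matrices
appears e.g.\ in \cite{ot21}. On the other side, Berger \cite{be03}
showed that a Gabidulin code corresponds to its evaluation vector up to
a scalar, and Neri \cite{ne20} parametrized the systematic generator
matrices of generalized Gabidulin codes.

These works are the closest to ours, and we owe to them both the first
moment method and the idea of counting evaluation vectors. Our
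contribution is to show how little of them the full theorem requires.
We count neither codes nor systematic matrices, but arbitrary
$k\times n$ matrices $G$. Every unwanted $G$ satisfies an equation
$$ yGE=0 \qquad\text{or}\qquad G=S\,M_{s,k}(g), $$
where $y\neq0$, the matrix $E$ has rank $k$ and entries in $\F_q$, and
$M_{s,k}(g)$ is a Moore matrix. The first equation is linear in $G$ and
holds with the same probability for all $y$ and $E$, so there are no
degrees or ball volumes to compute. The second is the definition of a
generalized Gabidulin code. Since overcounting does no harm, we never
have to recognize such a code or to decide when two of them coincide.
Each estimate takes a few lines, and the resulting bounds imply those
of \cite{ne18}.

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:top}
treats genericity over the algebraic closure; it is included for
completeness and is not used afterwards. Section \ref{sec:prob}
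contains the two estimates and the main theorem, and Section
\ref{sec:concl} gives a summary.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite Fields and Subspaces}

Throughout, $q$ is a prime power, $m\geq 1$ and $1<k<n-1$. Hence
$c\geq 1$ and $k(n-k)\geq 4$. We write $\phi$ for Euler's function and
set
$$ Q:=q^m,\qquad
   N:=\binom{n}{k}_q=\prod_{i=1}^k\frac{q^{n-k+i}-1}{q^i-1}. $$
The space $\F_q^n$ has $N$ subspaces of dimension $k$. For each of them
we fix a matrix $E\in\F_q^{n\times k}$ whose columns are a basis, and we
call the set of these $N$ matrices $\E$.

The row space of a matrix $A$ is denoted by $\rs(A)$. Raising all
entries of a matrix or vector $A$ to the power $q^i$ gives $A^{[i]}$.

\subsection{Rank-metric Codes}

\begin{definition}
  The \emph{rank} $\rk_q(v)$ of a row vector $v\in\F_Q^n$ is the
  dimension of the $\F_q$-span of its entries. A $k$-dimensional
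  $\F_Q$-subspace of $\F_Q^n$ is a (linear) \emph{MRD code} if all its
  non-zero vectors have rank at least $n-k+1$.
\end{definition}

The $\F_q$-linear relations among the entries of $v$ form a subspace of
$\F_q^n$ of dimension $n-\rk_q(v)$. This gives the following
observation, which also underlies the MRD criterion of \cite{ga85}:
\begin{equation}\label{eq:rank}
  \rk_q(v)\leq n-k \iff vE=0 \text{ for some } E\in\E .
\end{equation}

\begin{definition}
  Let $g\in\F_Q^n$ have rank $n$ and let $s$ be coprime to $m$. The
  \emph{Moore matrix} $M_{s,k}(g)$ has the rows
  $g,g^{[s]},\dots,g^{[s(k-1)]}$. Its row space is a \emph{generalized
  Gabidulin code}.
\end{definition}

Only the residue of $s$ modulo $m$ matters here. From now on, MRD codes
and generalized Gabidulin codes are understood to have dimension $k$.

\section{Topological Results}\label{sec:top}

A subset of an affine space over the algebraic closure $\bar\F_q$ is
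\emph{generic} if it contains a non-empty Zariski-open set. Over
$\bar\F_q$ the two properties of a code $\rs[I_k\mid X]$ are replaced in
\cite{ne18} by algebraic conditions. The \emph{MRD condition} asks that
$\det([I_k\mid X]A)\neq0$ for all $A\in\F_q^{n\times k}$ of rank $k$.
The \emph{Gabidulin condition} with parameter $s$ asks that
$X^{[s]}-X$ have rank one.

\begin{theorem}\label{thm:top}
  For each $s\geq1$, the matrices $X\in\bar\F_q^{k\times(n-k)}$ that
  satisfy the MRD condition and violate the Gabidulin condition with
  parameter $s$ form a generic set.
\end{theorem}

\begin{proof}
  Multiply the upper left $2\times2$ minor of $X^{[s]}-X$ by the
  finitely many determinants $\det([I_k\mid X]A)$. Our set contains all
  $X$ at which this product does not vanish. As $\bar\F_q$ is infinite,
  it is enough to check that no factor is the zero polynomial.

  The minor contains the monomial $x_{11}x_{22}$. For a given $A$, both
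  $\det S$ and $\det(GA)$ are non-zero polynomials in the entries of a
  $k\times n$ matrix $G=[S\mid Y]$, the latter because $A$ has a left
  inverse. Choose $G$ at which neither vanishes. Then $X=S^{-1}Y$
  satisfies $\det([I_k\mid X]A)=\det(GA)/\det S\neq0$.
\end{proof}

\section{Probability Estimations}\label{sec:prob}

In this section $G$ is drawn uniformly from all of $\F_Q^{k\times n}$.
We do not require it to be systematic, or even to have full rank.

\subsection{Probability for MRD Codes}

\begin{theorem}\label{thm:MRD}
  We have
  $$ \Pr\big(\rs(G)\text{ is not an MRD code}\big)<\frac{N}{Q-1}. $$
\end{theorem}

\begin{proof}
  If $\rs(G)$ is not an MRD code, then $\rk_q(yG)\leq n-k$ for some
  non-zero $y\in\F_Q^k$. This includes the case of dependent rows,
  where we can take $yG=0$. By \eqref{eq:rank} we get $yGE=0$ for some
  $E\in\E$.

  For fixed $y$ and $E$ the linear map $G\mapsto yGE$ is onto $\F_Q^k$,
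  because $y\neq0$ and $E$ has rank $k$. It therefore vanishes with
  probability $Q^{-k}$. There are $N$ choices for $E$, and fewer than
  $Q^k/(Q-1)$ choices for $y$ up to scalars. The union bound gives the
  claim.
\end{proof}

\subsection{Probability for Gabidulin Codes}

\begin{theorem}\label{thm:Gab}
  We have
  $$ \Pr\big(\rs(G)\text{ is a generalized Gabidulin code}\big)
     \leq\phi(m)\,Q^{-c}. $$
\end{theorem}

\begin{proof}
  In this event $G=S\,M_{s,k}(g)$ for some $s$, $g$ and
  $S\in\F_Q^{k\times k}$. Rescaling $g$ only rescales the rows of
  $M_{s,k}(g)$, so we may take $g_1=1$. This leaves at most
  $\phi(m)\,Q^{n-1}Q^{k^2}=\phi(m)\,Q^{kn-c}$ triples $(s,g,S)$, while
  there are $Q^{kn}$ matrices $G$.
\end{proof}

Both bounds tend to $0$ as $m\to\infty$, so $\rs(G)$ is a non-Gabidulin
MRD code with probability tending to $1$. For the main theorem it only
remains to see when their sum drops below $1$.

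\begin{theorem}\label{thm:main}
  Let $q$ be a prime power and $1<k<n-1$.
  \begin{itemize}
  \item If $q^m>2q^{k(n-k)}$, then $\F_{q^m}^n$ contains a
    $k$-dimensional linear MRD code that is not a generalized Gabidulin
    code. The hypothesis means $m\geq k(n-k)+1$ for $q\geq3$, and
    $m\geq k(n-k)+2$ for $q=2$.
  \item Inequality \eqref{eq:threshold} has a least positive integer
    solution $M(q,k,n)$, and every $m\geq M(q,k,n)$ satisfies this
    hypothesis.
  \end{itemize}
\end{theorem}

\begin{proof}
  Assume $Q>2q^{k(n-k)}$. Since $c\geq1$ and $\phi(m)\leq m-1$, the
  probabilities in Theorems \ref{thm:MRD} and \ref{thm:Gab} add up to
  less than $(N+m-1)/(Q-1)$. So it suffices to show that $N+m\leq Q$.

  Both for $q=2$ and for $q\geq3$, the stated bound on $m$ gives
  $(1-q^{-1})Q\geq 2q^{k(n-k)}$ and $Q\geq64$. Moreover
  $\prod_{i=2}^k(1-q^{-i})\geq
  \frac34\big(1-\sum_{i\geq3}2^{-i}\big)=\frac9{16}$. Hence
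  $$ N<\frac{q^{k(n-k)}}{\prod_{i=1}^k(1-q^{-i})}
      \leq\frac{16}{9}\cdot\frac Q2=\frac{8Q}{9}
     \qquad\text{and}\qquad m\leq\log_2Q\leq\frac Q9 , $$
  which proves the first part.

  As $m\to\infty$, the two sides of \eqref{eq:threshold} tend to $1$
  and $0$, so $M=M(q,k,n)$ exists. The right side is non-negative, so
  $q^M>a$. The summand of $a$ with $r=\min\{k,n-k\}\geq2$ equals
  $$ r\binom{n-r}{r}_q q^{r^2}\geq r\,q^{r(n-2r)}q^{r^2}
     =r\,q^{k(n-k)} . $$
  Thus $q^m>a\geq2q^{k(n-k)}$ for all $m\geq M$.
\end{proof}

This completes the proof of \cite[Theorem 4.12]{ne18}.

\subsection{Comparison with the Earlier Bounds}

The last display shows that $M(q,k,n)>k(n-k)+\log_q\min\{k,n-k\}$.
Our threshold is thus never larger than $M(q,k,n)$, and it is strictly
smaller when $\min\{k,n-k\}\geq\max\{q,4\}$.

The probability bounds of \cite[Theorems 4.6 and 4.11]{ne18} concern
systematic generator matrices. In our range $1<k<n-1$ they follow from
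the same two counts.

\begin{corollary}\label{cor:sys}
  If $X$ is drawn uniformly from $\F_Q^{k\times(n-k)}$, then
  \begin{align*}
    \Pr\big(\rs[I_k\mid X]\text{ is not an MRD code}\big)
      &\leq\min\Big\{1,\frac{N}{Q-1}\Big\}\leq aq^{-m},\\
    \Pr\big(\rs[I_k\mid X]\text{ is a gen.\ Gabidulin code}\big)
      &\leq\phi(m)\,q^{-cm}\leq\phi(m)\,q^{-c(m-1)} .
  \end{align*}
\end{corollary}

\begin{proof}
  The $Q^{k(n-k)}$ matrices $X$ give distinct codes. Every MRD code is
  among them, because a vector that begins with $k$ zeros has rank at
  most $n-k$. A code has at most $Q^{k^2}$ generator matrices, so by
  Theorem \ref{thm:MRD} there are at least
  $\big(1-\frac{N}{Q-1}\big)Q^{k(n-k)}$ MRD codes. By the proof of
  Theorem \ref{thm:Gab} there are at most
  $\phi(m)Q^{n-1}=\phi(m)Q^{k(n-k)-c}$ generalized Gabidulin codes.
  This gives the first inequality in each line.

  It remains to compare $N/(Q-1)$ with $a/Q$ when $a<Q$. The numbers
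  $N_r:=\binom{k}{k-r}_q\binom{n-k}{r}_qq^{r^2}$, for $0\leq r\leq k$,
  add up to $N$ by the $q$-Vandermonde identity. Therefore
  $a-N=\sum_r(r-1)N_r\geq N_2-1\geq1$, and
  $\frac{N}{Q-1}\leq\frac{a-1}{Q-1}\leq\frac aQ$.
\end{proof}

\begin{remark}
  Theorem \ref{thm:Gab} uses nothing but the number of parameters of
  the family, so other families can be excluded in the same way. The
  $\F_Q$-linear twisted Gabidulin codes of \cite{sh16} have the form
  $$ \big\langle\, g+\eta g^{[sk]},\ g^{[s]},\dots,g^{[s(k-1)]}
     \,\big\rangle ,\qquad \eta\in\F_Q, $$
  and $\eta=0$ gives the generalized Gabidulin codes. After a change of
  $\eta$ we may again take $g_1=1$. The extra parameter turns the bound
  of Theorem \ref{thm:Gab} into $\phi(m)Q^{1-c}$. For $n\geq5$ we have
  $c\geq2$, so this is at most $\phi(m)/Q$, which is all that the proof
  of Theorem \ref{thm:main} needs. For $n\geq5$ and $q^m>2q^{k(n-k)}$
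  there is thus an MRD code outside this larger family as well.
\end{remark}

\section{Conclusion}\label{sec:concl}

A matrix that does not generate an MRD code solves one of a short list
of linear systems, and a matrix that generates a generalized Gabidulin
code is described by $s$ and $k^2+n-1<kn$ field elements. These two
facts suffice to show that, for $1<k<n-1$ and large $m$, most linear
rank-metric codes are non-Gabidulin MRD codes. They also yield the
existence theorem of \cite{ne18}, with its implicit threshold replaced
by the weaker condition $q^m>2q^{k(n-k)}$. We do not claim that this
condition is necessary.

\end{document}
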